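\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\ra}{\rightarrow}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Cb}{\overline{C}}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Stable bundles with 4 sections]{The genera and Clifford indices for which Mercat's conjecture fails in rank 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all pairs $(g,c)$ for which some curve of genus $g$ and Clifford index $c$ has rank-2 Clifford index less than $c$. Every such pair is realized by a stable bundle with at least 4 sections. If $c+2$ has a proper divisor $\geq 7$, all genera $g\geq 2c+1$ occur. For the other values $c\geq5$ the genera form a finite interval, which for $c\geq 12$ ends at $\lceil (c+1)^2/3\rceil$.
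\end{abstract}

\section{Introduction}

In rank 2, Mercat's conjecture \cite{m} predicts that semistable bundles on a curve obey the same Clifford bound as line bundles. This holds on the general curve \cite{bf}, but Farkas and Ortega \cite{fo} found counterexamples of every genus $\geq 11$. Several other families are now known, and Aprodu and Filimon \cite{af} ask for which values of the genus and the gonality counterexamples exist. We answer this question completely.

Let $C$ be a smooth irreducible complex projective curve of genus $g\geq4$ and Clifford index $\gamma_1$. For a bundle $E$ of rank 2 on $C$ put $\gamma(E):=\frac12\deg E-h^0(E)+2$. Following \cite{ln}, let
$$
\gamma_2':=\min\left\{\gamma(E)\;\Big|\;\begin{array}{c}E\text{ semistable of rank }2,\\ \deg E\leq 2g-2,\ h^0(E)\geq4\end{array}\right\}.
$$
Then $\gamma_2'\leq\gamma_1$, and the conjecture asserts equality. We write $d_r$ for the least degree of a $g^r_d$ on $C$, and $B(2,d,4)$ for the locus of stable bundles of rank 2 and degree $d$ with $h^0\geq4$. It is convenient to set $k=\gamma_1+2$, so that $g\geq2k-3$. A point of $B(2,d,4)$ with $d<2k$ gives $\gamma_2'\leq\frac d2-2<\gamma_1$. On the other hand $\gamma_2'\geq\min\{\gamma_1,\frac{\gamma_1}2+2\}$ by \cite[Proposition 3.8]{ln}. So counterexamples require $k\geq7$, and the degrees of interest are $k+6\leq d\leq2k-1$.

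Lange and Newstead \cite[Theorem 1.1]{ln1} showed that $\gamma_1-\gamma_2'$ is unbounded on curves of maximal Clifford index, that is, for $g\in\{2k-3,2k-2\}$. In \cite{ln2} they removed their arithmetic hypothesis and reached the least degree $d=k+6$. For larger $g$ there are examples on K3-surfaces for particular sequences of pairs $(g,k)$ \cite{fo2,se,af}, and examples of higher Clifford dimension with $g=2k$ \cite{ln3}.

To state our main result, put
$$
G(k):=\left\lceil\frac{(k-1)^2}{3}\right\rceil\quad\text{for }k\geq17,
$$
and define $G(k)$ for smaller $k$ by the table
$$
\begin{array}{c|cccccccccc}
k&7&8&9&10&11&12&13&14&15&16\\ \hline
G(k)&14&18&23&28&35&42&49&58&66&76
\end{array}
$$

\begin{theorem}\label{thm1.1}
Let $k\geq7$ and $g\geq2k-3$, and let $p$ be the smallest prime factor of $k$.
\begin{itemize}
\item[(i)] A curve of genus $g$ with $\gamma_2'<\gamma_1=k-2$ exists if and only if
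$$
g\leq G(k)\quad\text{or}\quad k\geq7p.
$$
It can then be chosen with $B(2,2k-1,4)\neq\emptyset$.
\item[(ii)] If $g>G(k)$ and $k\geq7p$, the least value of $\gamma_2'$ on curves of genus $g$ with $\gamma_1=k-2$ is $\frac k2+3p-2$ for $k\neq16$, and $11$ for $k=16$.
\end{itemize}
\end{theorem}

Thus the genus is bounded exactly when $k$ is a prime or one of $8$, $9$, $10$, $12$, $15$, $25$. If $k$ denotes the gonality instead, the only change in (i) is that $G(7)$ becomes $13$ (Remark \ref{rem4.5}). In particular, the assertion in \cite[Section 4]{fo2} that $\gamma_2'=\gamma_1$ on every $k$-gonal curve of genus $g>(k-1)(2k-4)$ needs a restriction: it fails when $k\geq7p$.

Most of the examples with $g\leq G(k)$ come from the next theorem. For $k\geq10$ it contains the existence theorems of \cite{ln1,ln2} as the cases $g=2k-3$ and $g=2k-2$. Put
$$
\beta(k,d):=\frac{k(4d-3k)}{16},\qquad \beta(k):=\beta(k,2k-1)=\frac{5k^2-4k}{16}.
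$$

\begin{theorem}\label{thm1.2}
Suppose that $k+6\leq d\leq2k-1$ and $g\geq2k-3$. If $d=2k-1$, assume $g\leq\beta(k)$; otherwise assume $g\leq\beta(k,d)-3$. Then there is a curve of genus $g$ on a K3-surface with $d_1=k$, $\gamma_1=k-2$ and $B(2,d,4)\neq\emptyset$.
\end{theorem}

The genera between $\beta(k)\sim5k^2/16$ and $G(k)\sim k^2/3$ are reached by plane curves whose singular points lie on a cubic, and unbounded genera by coverings. The main difficulty is to show that nothing else occurs. This rests on the following genus bound.

\begin{theorem}\label{thm1.3}
Let $C$ be a curve with $d_1=\gamma_1+2=k\geq7$. Let $L$ be a generated line bundle of degree $d$ with $h^0(L)=r+1$ which maps $C$ birationally onto $\Cb\subset\PP^r$. Then $g\leq G(k)$ in each of the following cases:
\begin{itemize}
\item[(a)] $r\geq6$ and $d\leq2k+r-5$;
\item[(b)] $r=5$ and $d\leq2k-1$;
\item[(c)] $r=4$, $d\leq2k-1$ and $\Cb$ lies on a quadric.
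\end{itemize}
\end{theorem}

Section 2 contains the proof of Theorem \ref{thm1.2}. It follows the method of \cite{fo,ln1}, and the gonality is cut out by an elliptic pencil as in \cite[Section 4]{fo2}. A Picard lattice of rank 3 allows $g$, $k$ and $d$ to vary independently. We prove Theorem \ref{thm1.3} in Section 3 and Theorem \ref{thm1.1} in Section 4. We do not determine the least value of $\gamma_2'$ for every $g\leq G(k)$.

\section{Proof of Theorem 1.2}

We call a linear series $(L,V)$ with $\dim V=5$ \emph{quadratic} if $S^2V\ra H^0(L^2)$ is not injective. The first lemma is a variant of \cite[Theorem 3.2]{gmn}; see also \cite[Section 4]{ln3}.

\begin{lem}\label{lem2.1}
The image of $C$ under a linear series of degree $e<2d_1$ lies on no quadric of rank $\leq4$. If $C$ has a quadratic $g^4_e$ and $e\leq d<2d_1$, then $B(2,d,4)\neq\emptyset$.
\end{lem}

\begin{proof}
The image is irreducible and non-degenerate, so rank $\leq2$ is impossible. A relation $x_0x_1=x_2x_3$, where possibly $x_2=x_3$, gives two non-constant functions $x_0/x_2$ and $x_0/x_3$ whose degrees add up to at most $e$. This proves the first statement.

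After removing base points, a quadratic $g^4_e$ therefore maps $C$ to a smooth quadric threefold, which is a hyperplane section of $G(2,4)$. The universal quotient pulls back to a bundle $E_0$ of rank 2 and degree $\leq e$, with a surjection $\CC^4\otimes\cO_C\ra E_0$ such that $\bigwedge^2\CC^4\ra H^0(\det E_0)$ has rank 5. That rank would be at most 3 if $\CC^4\ra H^0(E_0)$ had a kernel, or if $\cO_C$ were a quotient of $E_0$. So $h^0(E_0)\geq4$, and every quotient line bundle of $E_0$ has degree $\geq d_1>\frac d2$. Both properties pass to any bundle $E\supset E_0$ of rank 2 and degree $d$.
\end{proof}

Now let $g,k,d$ be as in Theorem \ref{thm1.2}; note that $k\geq7$. Let $\Lambda$ be the even lattice with basis $H,N,C$ and
$$
H^2=6,\quad H\cdot N=4,\quad N^2=0,\quad C\cdot H=d,\quad C\cdot N=k,\quad C^2=2g-2.
$$
The rational class $v:=C-\frac k4H-\frac{2d-3k}8N$ is orthogonal to $H$ and $N$, and
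$$
w:=-v^2=2\beta(k,d)-2g+2.
$$
By hypothesis $w\geq2$, and $w\geq8$ if $d\neq2k-1$. So $\Lambda$ has signature $(1,2)$. We choose the positive cone containing $C$.

\begin{lem}\label{lem2.2}
If $D$ and $C-D$ are non-zero elements of $\Lambda$ in the closed positive cone, then $D\cdot(C-D)\geq k$.
\end{lem}

\begin{proof}
Write $D=aH+bN+tC$, $u:=D\cdot N=4a+tk$ and $f:=D\cdot(C-D)$. By symmetry we may assume $0\leq u\leq\frac k2$. If $u=0$, then $D=bN$ and $f=bk\geq k$.

Let $u\geq1$. The class $kD-uC$ is orthogonal to $N$, so it is a combination of $N$ and $v$, and its square is $-(kt-u)^2w$. Expanding this equality gives
\begin{equation}\label{eq2.1}
f=\frac{k-2u}{2u}D^2+\frac{(4d-3k)u}{16}+\frac{t(kt-2u)}{2u}\,w.
\end{equation}
Here $4d-3k\geq k+24$. Since $f$ is an integer, it is enough to prove $f>k-1$.

Suppose first $t=0$. Then $u=4a$ and $D^2=2a(3a+4b)\geq0$. For $a=1,2,3$ this forces $D^2\geq6,8,6$, and \eqref{eq2.1} gives $f\geq k,\ k+4,\ k+12$ respectively. For $a\geq4$ the middle term alone exceeds $k$.

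Now suppose $t\neq0$. Then $t(kt-2u)$ equals $k-2u$ if $t=1$, and is at least $k+2u$ otherwise. If $w\geq8$, we obtain
$$
f\geq k+\frac{k(u-8)^2}{16u}+\frac{3u}2-8>k-1.
$$
The last inequality is clear for $u\geq5$ and follows from $k\geq7$ for $u\leq4$.

There remains the case $d=2k-1$, $w\geq2$, where
$$
f\geq\frac ku-2+\frac{(5k-4)u}{16}.
$$
This exceeds $k-1$ unless $u=2$ and $k\leq12$. If $u=2$ and $t\neq1$, then $f\geq\frac{5k-4}8+\frac{k+4}2>k$. If $u=2$, $t=1$ and $k\leq12$, then $k\equiv2\bmod4$, so $k=10$. As $\beta(10)=\frac{115}4$, we then have $w\geq\frac72$ and $f\geq11$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.2}]
Every even lattice of signature $(1,2)$ is the Picard lattice of a projective K3-surface \cite[Corollary 2.9]{mo}. Choose $S$ with $\Pic(S)=\Lambda$. After a change of sign and reflections in $(-2)$-classes we may assume that $C$ is nef. By Lemma \ref{lem2.2} there is no class $D$ with $D^2=0$ and $D\cdot C=1$. So $|C|$ has no base points \cite{sd} and contains a smooth irreducible curve $C$ of genus $g$. Since $h^0(N)\geq2$ and $N-C$ is not effective, $d_1\leq k$.

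Suppose that $\gamma_1\leq k-3$, so that $\gamma_1<\left\lfloor\frac{g-1}2\right\rfloor$. By the theorem of Green and Lazarsfeld \cite{gl}, in the form \cite[Lemma 8.3]{kn}, there is then a curve $D\subset S$ with $0\leq D^2\leq\gamma_1+2=D\cdot(C-D)$. It follows that
$$
(C-D)^2\geq4k-8-3(k-1)>0\quad\text{and}\quad(C-D)\cdot C>0,
$$
contradicting Lemma \ref{lem2.2}. Hence $\gamma_1=k-2$ and $d_1=k$.

Successive reflections in $(-2)$-curves take $H$ to a nef class $H'$ with $H'^2=6$ and $H'\cdot C\leq d$. We have $h^0(H')=5$, $h^0(2H')=14$ and $h^0(H'-C)=0$. So $H'$ cuts out a quadratic series on $C$, and Lemma \ref{lem2.1} applies.
\end{proof}

\section{Proof of Theorem 1.3}

Let $\Cb\subset\PP^r$ be the birational image of $C$ under a complete base-point-free series $|L|$ of degree $d$. Let $\Gamma$ be a general hyperplane section of $\Cb$, with Hilbert function $h(n)$, and put $h_n:=h(n)-h(n-1)$. The set $\Gamma$ is in uniform position, and by \cite[Chapter 3]{h}
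\begin{gather}
h^1(L^m)\leq\sum_{n>m}(d-h(n))\quad\text{for }m\geq0,\label{eq3.1}\\
h(m+n)\geq\min\{d,\,h(m)+h(n)-1\}.\label{eq3.2}
\end{gather}
Writing $x_+=\max\{x,0\}$, we shall compare $g$ with
\begin{equation}\label{eq3.3}
P(k):=\sum_{n\geq1}(2k+1-6n)_+=\left\lfloor\frac{(k-1)^2}3\right\rfloor\leq G(k).
\end{equation}
Put $\eta(n):=\min\{d,6n-2\}-h(n)$. If $d\leq2k-1$, then \eqref{eq3.1} gives
\begin{equation}\label{eq3.4}
g\leq P(k)+\sum_{n\geq1}\eta(n).
\end{equation}

\begin{lem}\label{lem3.1}
If $r\geq4$ and $d<2d_1$, then $h(2)\geq3r-3$.
\end{lem}

\begin{proof}
We count quadrics as in \cite{elms}. Those of rank $\leq4$ form a subvariety of codimension $\binom{r-2}2$, so by Lemma \ref{lem2.1} at most $\binom{r-2}2$ independent quadrics contain $\Cb$. As $\Cb$ is linearly normal, every quadric through $\Gamma$ extends to one through $\Cb$. Hence $h(2)\geq\binom{r+1}2-\binom{r-2}2=3r-3$.
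\end{proof}

For the rest of this section we assume the hypotheses of Theorem \ref{thm1.3} and suppose that $g>G(k)$.

\begin{prop}\label{prop3.2}
Cases {\rm(a)} and {\rm(b)} do not occur.
\end{prop}

\begin{proof}
(a) We have $h^1(L)=g-d+r\geq2$, so $d\geq2r+1$ by Clifford's theorem. If $\Cb$ lay on a surface of degree $r-1$, necessarily a scroll, then $L=A\otimes B$ with $h^0(A)\geq2$ and $h^0(B)\geq r-1$. This would give $d\geq d_1+d_{r-2}\geq2k+r-3$. So the bound $\pi_1$ of Eisenbud and Harris \cite[Theorem 3.15]{h} applies:
$$
g\leq\sum_{n\geq1}(d-nr)_++\mu,
$$
where $\mu=1$ if $r\mid d$ and $\mu=0$ otherwise. Now $d-nr\leq2k+1-6n$ for all $n\geq1$. For $n=2$ the right side is positive, and the inequality is strict unless $(d,r)=(2k+1,6)$, in which case $\mu=0$. Hence $g\leq P(k)$.

(b) By Lemma \ref{lem3.1} and \eqref{eq3.2},
$$
h(1)=5,\quad h(2)\geq12,\quad h(3)\geq\min\{d,16\},\quad h(4)\geq\min\{d,23\},
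$$
and $h(n)=d$ whenever $n\geq1$ and $h_n\leq3$.

Suppose $1\leq h_n\leq5\leq n$. Macaulay's theorem gives $h_{n+1}\leq h_n$. By \cite[Theorem 4.7]{bgm}, a set in uniform position with $0<h_n=h_{n+1}\leq n$ lies on an integral curve of degree $h_n$. This would give $h(2)\leq11$, so in fact $h_{n+1}<h_n$.

Let $m\geq4$ be minimal with $h_{m+1}\leq5$. Then $h(n)\geq\min\{d,6n-1\}$ for $4\leq n\leq m$, and so $\eta(m+1)\leq1$. Either $h(m+2)=d$ or $(h_{m+1},h_{m+2})=(5,4)$, so $\eta(m+2)\leq2$. Finally $h(m+3)=d$. Since $\eta(1)\leq-1$, $\eta(2)\leq-2$ and the remaining $\eta(n)$ are $\leq0$, \eqref{eq3.4} gives $g\leq P(k)$.
\end{proof}

So we are in case (c). The curve $\Cb$ lies on a unique quadric $Q$, which is smooth, and $h(2)=9$. Recall that every surface in $Q$ is cut out by a hypersurface. The next argument is close to de Cataldo's study \cite{dc} of curves on $Q$, but in low degrees it uses the gonality.

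\begin{prop}\label{prop3.3}
The curve $\Cb$ lies on a surface $S\in|\cO_Q(3)|$.
\end{prop}

\begin{proof}
Suppose not. Then $h^0(L^3)\geq30$, so
\begin{equation}\label{eq3.5}
g\leq3d-29+h^1(L^3).
\end{equation}
If $d\leq19$, then $h^1(L^3)=0$ by Clifford's theorem. If $20\leq d\leq22$, then $h^1(L^3)\leq1$, since otherwise $k-2\leq3d-58$, contrary to $d<2k$. In both cases \eqref{eq3.5} gives $g\leq G(k)$. So $d\geq23$.

\emph{Step 1: the Hilbert function.} The set $\Gamma$ lies on a smooth quadric surface $Q'\subset Q$. Let $n_1$ be the least $n$ for which the curves of $|\cO_{Q'}(n)|$ through $\Gamma$ have finite intersection. For $n\geq n_1$ they cut on a general conic of $Q'$ a base-point-free subspace of $H^0(\cO_{\PP^1}(2n))$ of codimension $h_n$. Multiplication by $H^0(\cO_{\PP^1}(1))$ strictly lowers the codimension of a proper base-point-free subspace, as one sees by splitting its kernel bundle. Hence
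\begin{equation}\label{eq3.6}
h_{n+1}\leq(h_n-2)_+\quad\text{for }n\geq n_1.
\end{equation}
In particular $n_1\geq4$, since $n_1=3$ would give $h_3\leq5$ and $d\leq18$.

We claim that in degrees $<n_1$ the ideal of $\Gamma$ agrees with that of a complete intersection of type $(2,a)$ with $a\geq3$, so that
\begin{equation}\label{eq3.7}
h_n=\min\{2n+1,2a\}\quad\text{for }n<n_1.
\end{equation}
If no curve of $|\cO_{Q'}(n_1-1)|$ contains $\Gamma$, take $a=n_1$. Otherwise let $B$ be the fixed part of the system of such curves. As the hyperplane varies, monodromy exchanges the rulings of $Q'$, because the lines of $Q$ form an irreducible family. So $B$ has some type $(a,a)$. Monodromy is also transitive on $\Gamma$, so $B$ contains all or none of $\Gamma$. In the second case $B$ could be moved, so $\Gamma\subset B$. Finally $a\geq3$ because $h(2)=9$.

Suppose $a=3$. Then $h_3=6$, and $h_4\geq5$ since otherwise $d\leq21$ by \eqref{eq3.6}. In degrees $\leq4$ a general Artinian reduction of $\Gamma$ therefore agrees with the quotient of $\CC[x,y,z]$ by a regular sequence of degrees $(2,3)$ or $(2,3,4)$. So it has no socle in degrees $\leq3$. By the Socle Lemma of Huneke and Ulrich \cite{hu}, if this reduction has no socle in degrees $\leq n$, then every form of degree $n$ vanishing on $\Gamma$ extends to one vanishing on $\Cb$. This produces the surface $S$, a contradiction. Hence $a\geq4$ and $h(3)=16$.

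\emph{Step 2: reduction to $d=25$.} Suppose $h_4\geq8$, and let $m$ be maximal with $h_m\geq6$. By \eqref{eq3.6} and \eqref{eq3.7}, $h(n)\geq6n$ for $4\leq n\leq m$, and after $h_{m+1}\leq5$ the $h_n$ drop by at least 2 until they vanish. If $h_{m+1}\geq4$, then $\eta(m+1)\leq0$ and $d-h(m+2)\leq1$. Otherwise $d-h(m+1)\leq1$. In both cases $\sum_{n>m}\eta(n)\leq1$. As $\eta(1)=\eta(3)=0$, $\eta(2)=1$ and $\eta(4)\leq-2$, \eqref{eq3.4} gives $g\leq P(k)$.

So $h_4\leq7$, which implies $n_1=4$ and $d\leq32$. By \eqref{eq3.1} and \eqref{eq3.5},
$$
g\leq3d-29+h_5+2h_6+3h_7,\qquad h_4+h_5+h_6+h_7=d-16.
$$
Maximizing subject to \eqref{eq3.6}, we find
$$
\begin{array}{c|cccccccccc}
d&23&24&25&26&27&28&29&30&31&32\\ \hline
g\leq&42&46&51&54&58&63&66&70&75&81
\end{array}
$$
Since $d<2k$ and $g>G(k)$, the only possibility is $d=25$, $k=13$, $g\in\{50,51\}$ and $(h_4,h_5,h_6)=(5,3,1)$.

\emph{Step 3: the case $d=25$.} Here $h^1(L^4)\leq1$, so $h^0(L^4)\leq52$, whereas $h^0(\cO_Q(4))=55$. Thus $\Cb$ lies on two distinct surfaces $S_1,S_2\in|\cO_Q(4)|$. They are integral, as $\Cb$ lies on no surface of lower degree in $Q$.

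Let $D$ be a general divisor of a $g^1_{13}$, with Hilbert function $h_D$ in $\PP^4$. We have $h^1(L^3)\geq4$ by \eqref{eq3.5}, and $h^1(L^3(D))\leq1$ because the residual degree is at most 12. Hence $h_D(3)\leq10$. Also $h_D(1)\geq4$, since $L(-D)$ has degree 12.

The pencil defines a field extension $\CC(C)/\CC(t)$ of prime degree. By the linear Kneser theorem \cite{hlx}, non-zero subspaces $U,W$ of a separable extension of prime degree $k$ satisfy
\begin{equation}\label{eq3.8}
\dim UW\geq\min\{k,\dim U+\dim W-1\}.
\end{equation}
We have $h_D(n)=\dim U^n$, where $U$ is the $\CC(t)$-span of $H^0(L)$ in $\CC(C)$. So $h_D(1)=4$ and $h_D(2)=7$, and $D$ spans a $\PP^3$ in which it lies on a net of quadrics.

The base locus of the net has at most 8 irreducible components. Some element of the monodromy group acts on $D$ as a 13-cycle and fixes all these components, so one component contains $D$. Being non-degenerate and contained in a net of quadrics, it is a twisted cubic. By B\'ezout's theorem it lies in $S_1\cap S_2$. As $D$ varies, these cubics sweep out a surface, which is absurd.
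\end{proof}

The surface $S$ is integral, since $\Cb$ lies on no hyperplane and on no second quadric. Its hyperplane sections have arithmetic genus 4, so its singular curve has degree at most 4 and does not contain $\Cb$. Consider a resolution $\pi:X\ra S$. We write $H=\pi^*\cO_S(1)$ and $q=h^1(\cO_X)$, and let $Y$ be the preimage of a general hyperplane. If the strict transform of $\Cb$ is smooth, we identify it with $C$, and the adjunction sequence gives
\begin{equation}\label{eq3.9}
g\leq q+h^0(K_X+C).
\end{equation}

\begin{prop}\label{prop3.4}
The surface $S$ is normal.
\end{prop}

\begin{proof}
Otherwise $S$ is singular along a curve, so $g(Y)\leq3$. Moreover $q\leq g(Y)$, because $H^1(\cO_X(-H))=0$. Restricting repeatedly to $Y$ in \eqref{eq3.9}, we get
$$
g\leq q+\sum_{n\geq1}h^0\big(Y,K_Y+(C-nH)|_Y\big).
$$
The degree of $(C-nH)|_Y$ is at most the odd number $y=2k-1-6n$. If $g(Y)=3$, the $n$-th term is at most $y+2$ for $y\geq1$, at most 2 for $y=-1$, at most 1 for $y=-3$, and zero for $y\leq-5$. By \eqref{eq3.3} these bounds add up to $\lceil(k-1)^2/3\rceil\leq G(k)$. If $g(Y)\leq2$, the same bounds hold and the first two improve by at least 1 each, which compensates for $q\leq2$.

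It remains to show that $q=0$ when $g(Y)=3$. In this case the singular curve of $S$ is a line of multiplicity 2. Blowing up this line turns $Q$ into a $\PP^1$-bundle over $\PP^2$, and the strict transform of $S$ has degree $3-2=1$ on the fibres. So $S$ is rational.
\end{proof}

Now $Y$ is a canonical curve of genus 4. Since $\omega_S\simeq\cO_S$, we can write $K_X=R-Z$ with $R,Z\geq0$ exceptional and without common components. On the minimal resolution $R=0$. Put $\phi(e)=1$ for $e\leq3$, $\phi(4)=2$ and $\phi(5)=3$.

\begin{lem}\label{lem3.5}
Let $D$ be a divisor on $X$ and $e=D\cdot H$.
\begin{itemize}
\item[(i)] If $e\leq5$, then $h^0(D)\leq\phi(e)$.
\item[(ii)] If $e>6x\geq0$, then $h^0(D)\leq xe-3x^2+h^0(D-xH)$.
\item[(iii)] If $B\subset X$ is an integral non-exceptional curve, then every section of $\omega_B\subset\omega_B(Z)=\cO_B(B+R)$ extends to $X$. In particular $h^0(B+R)\geq p_a(B)+1$.
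\end{itemize}
\end{lem}

\begin{proof}
Restriction to $Y$ gives (ii), and also (i) for $e\neq3$. Suppose $e=3$ and $|D|$ contains a pencil. The pencil cuts out a $g^1_3$ on $Y$. So a general member of its moving part maps to a reduced cubic curve $\Delta\subset Q$ whose general hyperplane section consists of three collinear points. The line through these points lies in $Q$. Hence any two points of $\Delta$ are orthogonal for the quadratic form, and the span of $\Delta$ lies in $Q$. This is impossible, as $Q$ contains no plane.

In (iii) the obstruction lies in the image of $H^1(\omega_X)\ra H^1(\cO_X(R))$. By Grauert--Riemenschneider vanishing, $H^1(\omega_X)=H^1(\pi_*\omega_X)$. So this map factors through $H^1(\pi_*\cO_X(R))=H^1(\cO_S)=0$.
\end{proof}

We also need the following standard application of Reider's method \cite{re,la}.

\begin{lem}\label{lem3.6}
Let $C$ be a smooth irreducible curve on any smooth projective surface $X$, with a base-point-free pencil of degree $e$, and suppose $C^2>4e$. Then this pencil is cut out, up to fixed points, by a pencil in a linear system $|N|$ with $N\cdot(C-N)\leq e$ and $(C-2N)\cdot M>0$ for every nef and big divisor $M$.
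\end{lem}

\begin{proof}
Let the pencil be given by $s_1,s_2\in H^0(A)$. The kernel $F$ of $\cO_X^2\ra A$ is locally free with $c_1=-C$ and $c_2=e$. Bogomolov's theorem gives a subsheaf $\cO_X(-N)\subset F$ satisfying the two inequalities. It corresponds to sections $t_1,t_2\in H^0(N)$ with $t_1s_1+t_2s_2=0$ on $C$. They do not both vanish on $C$, because $N-C$ is not effective. So $t_1/t_2$ restricts to $-s_2/s_1$.
\end{proof}

\begin{lem}\label{lem3.7}
We have $d=2k-1$ and $k\geq9$. On a suitable resolution $X\supset C$ there is a base-point-free pencil $|N|$ with $N\cdot H=4$ and $N\cdot C=k$.
\end{lem}

\begin{proof}
Put $\epsilon:=G(k)-(k-1)^2/3\geq0$. The table defining $G$ shows that
\begin{equation}\label{eq3.10}
k+3\epsilon\geq13.
\end{equation}
Let $C_0$ be the strict transform of $\Cb$ on the minimal resolution, and write $p_a(C_0)=g+\delta$. Then $2g-2+2\delta\leq C_0^2\leq d^2/6$. Let $X$ be obtained by resolving the singularities of $C_0$. A point of multiplicity $m\geq2$ lowers the self-intersection by $m^2\leq4\binom m2$, so $C^2\geq2g-2-2\delta$ on $X$.

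If $C^2>4k$, we can apply Lemma \ref{lem3.6} to a $g^1_k$. Then $b:=N\cdot H$ satisfies $4\leq b<\frac d2$ by Lemma \ref{lem3.5}(i), and the Hodge index theorem gives
\begin{equation}\label{eq3.11}
(d-2b)^2\geq6(C-2N)^2\geq6C^2-24k.
\end{equation}

Suppose $d\leq2k-2$. Then $G(k)+\delta\leq g-1+\delta\leq(k-1)^2/3$, so $\epsilon=\delta=0$ and $k\geq13$. Hence $C^2\geq\frac23(k-1)^2>4k$. Now \eqref{eq3.11} gives $(2k-10)^2\geq4(k-1)^2-24k$, that is $k\leq12$, a contradiction.

So $d=2k-1$. Write $d=6x+e$ with $e\in\{1,3,5\}$. The three parts of Lemma \ref{lem3.5}, applied to $C_0$, give
$$
g+\delta\leq\frac{d^2-e^2}{12}+\phi(e)-1\leq\frac{k(k-1)}3.
$$
Therefore $0\leq\delta\leq\frac{k-4}3-\epsilon$. This forces $k\geq9$ and
$$
C^2\geq\tfrac23(k^2-3k+5)+4\epsilon>4k.
$$
If $b\geq5$, then \eqref{eq3.11} gives $(2k-11)^2\geq4k^2-36k+20+24\epsilon$, that is $8(k+3\epsilon)\leq101$, contrary to \eqref{eq3.10}. So $b=4$. By Lemma \ref{lem3.5}(i) the moving part of the pencil also has degree 4. It remains to blow up its base points.
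\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.3}]
Take $X$ and $N$ as in Lemma \ref{lem3.7}. Write
$$
k=4x+u\quad(1\leq u\leq4),\qquad d-6x=2x+2u-1=4j+e,
$$
where $e\in\{1,3\}$ if $u\leq2$ and $e\in\{3,5\}$ if $u\geq3$. Since $k\geq9$, we have $j\geq1$, and $j\geq2$ if $u=4$. We claim that
\begin{equation}\label{eq3.12}
g\leq xd-3x^2+ju+\phi(e)-1.
\end{equation}
A general member of $|N|$ is a disjoint union of $\nu\in\{1,2,4\}$ numerically equivalent smooth curves $F$ with $F\cdot H=4/\nu$. By Lemma \ref{lem3.5}(i) and (iii), either $\nu=1$ and $F$ is elliptic, or $F$ is rational.

Suppose $F$ is elliptic. As $h^0(N+R)=2$, every section of $N+R$ which is non-zero on $F$ cuts out $R|_F$. By Lemma \ref{lem3.5}(iii), one such section cuts out $Z|_F$. Since $F$ avoids the finite set $R\cap Z$, we get $R\cdot F=0$. So $C+R-xH-iN$ has degree $u$ on $F$ for all $i$. Restricting $j$ times to $F$ and using Lemma \ref{lem3.5}, we obtain
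$$
g+1\leq h^0(C+R)\leq xd-3x^2+ju+\phi(e),
$$
which is \eqref{eq3.12}.

Suppose $F$ is rational. Then $Z\cdot F>0$, so $\pi(F)$ passes through a singular point of $S$. The lines of $Q$ through a point lie in a hyperplane, so $\nu\neq4$. The divisors $K_X+C-xH-iN$ have degree $\frac u\nu-2$ on $F$; in particular $\nu\mid u$. From \eqref{eq3.9} we get in the same way
$$
g\leq q+xd-3x^2+j(u-\nu)+h^0(K_X+C-xH-jN).
$$
The last term is at most $\phi(e)$. If $\nu=1$, then $q=0$ and \eqref{eq3.12} follows from $j\geq1$. If $\nu=2$, then $Y$ is a double cover of the base of the ruling, so $q\leq2$. For $u=4$ we now use $j\geq2$. For $u=2$ the last term vanishes, because the divisor is negative on $F$. This proves \eqref{eq3.12}.

For $k=9,\dots,19$ the right side of \eqref{eq3.12} equals
$$
23,\ 28,\ 35,\ 42,\ 49,\ 58,\ 66,\ 76,\ 86,\ 96,\ 108,
$$
which is at most $G(k)$ in each case. In general it equals
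$$
\beta(k)+\frac{3u^2-4ue}{16}+\phi(e)-1\leq\beta(k)+\frac14,
$$
and this is less than $(k-1)^2/3$ for $k\geq20$. We have reached a contradiction to $g>G(k)$.
\end{proof}

\section{Proof of Theorem 1.1}

We recall some facts about curves with $d_1\neq\gamma_1+2$, from \cite{cm,elms} and \cite[Sections 3 and 4]{ln3}. Such a curve has $d_1=\gamma_1+3$ and Clifford dimension $\rho\geq2$, and it is embedded in $\PP^\rho$ with degree $\gamma_1+2\rho$. For $\rho=2,3$ one has $d_4\geq2d_1$. For $\rho\geq3$ one has $\gamma_1\geq2\rho-3$, and if $3\leq\rho\leq9$, then $\gamma_1=2\rho-3$ and $g=4\rho-2$. Curves with $\rho=4$ exist; they have $g=14$, $\gamma_1=5$, $d_1=8$ and a quadratic $g^4_{13}$.

\begin{lem}\label{lem4.1}
Let $C$ be any curve with $d_4<2d_1$, and put $\kappa=\gamma_1+2$.
\begin{itemize}
\item[(i)] Either $d_4\geq d_1+6$ or $(d_1,d_4)=(8,13)$. In particular $d_1\geq7$ and $d_4\geq13$.
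\item[(ii)] If $g>\max\{2\kappa,\kappa^2/6\}$, then $d_1=\kappa$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Since $d_4<2d_1\leq g+3$, a $g^4_{d_4}$ has $h^1\geq2$. So $d_4\geq\gamma_1+8\geq d_1+5$. If $d_4=d_1+5$, then $2\leq\rho\leq4$, hence $\rho=4$.

(ii) Otherwise $\rho\geq10$, so $\kappa\geq2\rho-1\geq19$. Castelnuovo's bound then gives
$$
g\leq\gamma_1+\rho+\sum_{i\geq0}(\gamma_1+1-9i)_+\leq\frac32(\kappa-1)+\frac1{18}\Big(\kappa+\frac72\Big)^2\leq\frac{\kappa^2}6,
$$
a contradiction.
\end{proof}

From now on $k\geq7$ and $p$ is the smallest prime factor of $k$.

\begin{prop}\label{prop4.2}
Suppose $\gamma_2'<\gamma_1=k-2$ and $g>G(k)$. Then $k\geq7p$. Moreover $\gamma_2'\geq\frac k2+3p-2$ if $k\neq16$, and $\gamma_2'\geq11$ if $k=16$.
\end{prop}

\begin{proof}
Let $E$ compute $\gamma_2'$, with $h^0(E)=s+2$. Since $\gamma(E)<\gamma_1$, no line subbundle of $E$ has two independent sections \cite[proof of Theorem 5.2]{ln}. So $H^0(E)$ generates a subsheaf of rank 2. Its determinant $L$ is generated; put $d=\deg L$ and $r=h^0(L)-1$. The map $\bigwedge^2H^0(E)\ra H^0(L)$ kills no non-zero decomposable vector. As observed by Paranjape and Ramanan \cite[Lemma 3.9]{pr}, this implies $r\geq2s\geq4$. Hence
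\begin{equation}\label{eq4.1}
d_4\leq d-(r-4)\leq2\gamma_2'+4\leq2k-1.
\end{equation}
If $r\leq5$, then $s=2$ and $d\leq2k-1$. If $r=4$, the Pl\"ucker relation gives a quadric containing the image of $C$. So one of (a), (b), (c) in Theorem \ref{thm1.3} holds. Also $d_1=k$ by Lemma \ref{lem4.1}(ii). By Theorem \ref{thm1.3}, the map $\varphi_L$ is not birational. It factors through a covering $C\ra C'$ of degree $m\geq2$, where $C'$ is the normalization of its image.

Let $\psi:C\ra\PP^1$ have degree $k$. Let $C''$ be the normalization of the image of $C$ in $C'\times\PP^1$, and let $n$ be the degree of $C\ra C''$.

Suppose $n=1$. Projection from $r-4$ general points gives a complete birational $g^4_e$ on $C'$ with $me<2k\leq2m\,d_1(C')$. Lemma \ref{lem4.1}(i) gives $e\geq13$, so $2\leq m\leq\frac k6$. By Lemma \ref{lem3.1} and \eqref{eq3.2}, this series has $h(i)\geq\min\{e,4i\}$ for all $i\geq1$. So $g(C')\leq(e-2)^2/8$, and the Castelnuovo--Severi inequality gives
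$$
g\leq m\,g(C')+(m-1)(k-1)\leq\frac{(k-m)^2}{2m}+(m-1)(k-1).
$$
The right side is convex in $m$. It equals $\frac{k^2}4$ at $m=2$, and $\frac{k^2}6+\frac{11k}{12}+1\leq\frac{k^2}4$ at $m=\frac k6$, since $k\geq12$. As $\frac{k^2}4\leq G(k)$, this is a contradiction.

So $n\geq2$. Then $n$ divides $k$, and $d_1(C'')=k/n$. The series $|L|$ is pulled back from $C''$, so \eqref{eq4.1} gives
$$
n\,d_4(C'')\leq d-n(r-4)\leq2\gamma_2'+4<2k.
$$
We apply Lemma \ref{lem4.1}(i) to $C''$. It shows that $k\geq7n\geq7p$. It also shows that either $2\gamma_2'+4\geq k+6n$, or $k=8n$ and $2\gamma_2'+4\geq k+5n$. In the second case $p=2$, and $5n\geq6p$ unless $n=2$. The bounds follow.
\end{proof}

It remains to construct the examples with $g>\beta(k)$. For $k\geq8$ we have $\beta(k)\geq\max\{2k,k^2/6\}$. So, by Lemma \ref{lem4.1}(ii), a curve of such a genus with $d_1=k$ and $d_4<2k$ has $\gamma_1=k-2$.

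\begin{prop}\label{prop4.3}
Suppose $k\geq7p$ and $g>\beta(k)$. Then there is a curve of genus $g$ with $d_1=k$ and a quadratic $g^4_{k+6p}$. For $k=16$ there is one with a quadratic $g^4_{26}$.
\end{prop}

\begin{proof}
Put $k'=k/p\geq7$. By \cite[Section 3]{ln2} there is a curve $C'$ of genus $2k'-2$ and Clifford index $k'-2$, hence of gonality $k'$, with a quadratic $g^4_{k'+6}$. For $k=16$ we take instead a curve of Clifford dimension 4, which has the same genus and gonality. We have
$$
p\,g(C')+(p-1)(k-2)<(p+1)k\leq\frac{k^2}7+k<g.
$$
By Riemann's existence theorem there is a connected covering $C\ra C'$ of degree $p$ and genus $g$. As $p$ is prime, the Castelnuovo--Severi inequality shows that any map $C\ra\PP^1$ of degree $<k$ would factor through $C'$. So $d_1=k$, and we pull back the quadratic series.
\end{proof}

\begin{prop}\label{prop4.4}
Suppose $k\geq23$, $3\nmid k$ and $\beta(k)<g\leq G(k)$. Then there is a curve of genus $g$ with $d_1=k$ and a quadratic $g^4_{2k-1}$.
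\end{prop}

\begin{proof}
Let $X$ be the blow-up of $\PP^2$ at 13 very general points $p_i$ of a smooth cubic, with line class $\ell$ and exceptional curves $e_i$. The strict transform $Z$ of the cubic is anticanonical, and $\Pic(X)\ra\Pic(Z)$ is injective.

Put $\mu=\lceil k/3\rceil$ and $t=6\mu-2k-1\in\{1,3\}$. Let $m_1,\dots,m_{10}$ consist of $10-t$ copies of $\mu$ followed by $t$ copies of $\mu-1$. The class $(k+\mu)\ell-\sum_{i\leq10}m_ie_i$ has arithmetic genus $3\mu^2-4\mu+2$ if $t=1$, and $3(\mu-1)^2$ if $t=3$. In both cases this is $G(k)$. By Gauss's theorem on triangular numbers, $G(k)-g=\sum_{i=11}^{13}\binom{m_i}2$ with integers $m_i\geq1$. So
$$
C:=(k+\mu)\ell-\sum_{i=1}^{13}m_ie_i
$$
has arithmetic genus $g$. From $G(k)-g<(k^2-20k+48)/48$ we get $\sum_{i>10}(m_i-\frac12)^2<(k-10)^2/24$. Hence $m_i\leq\mu$ for all $i$, and $\sum_{i>10}m_i<\frac k2-3$. It follows that
$$
Z\cdot C=k-1-\mu-\sum_{i>10}m_i>2.
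$$
An irreducible curve $F$ other than $Z$ and the $e_i$ has $a:=F\cdot\ell\geq1$ and
\begin{equation}\label{eq4.2}
C\cdot F\geq(k+\mu)a-\mu\sum_i F\cdot e_i=(k-2\mu)a+\mu\,Z\cdot F>0.
\end{equation}
Moreover $C^2=2g-2+Z\cdot C>2\beta(k)>\frac12(k+1)^2>4k$. So $C$ is ample. On an anticanonical rational surface, a nef class of anticanonical degree $\geq2$ has no base points \cite[Theorem III.1]{ha}. We may therefore take $C$ to be a smooth irreducible curve.

\emph{The gonality.} The class $\ell-e_1$ gives $d_1\leq k$. Suppose $d_1<k$, and take $N$ as in Lemma \ref{lem3.6}. Then $y:=N\cdot C$ satisfies $y<C^2/2$ and $y-y^2/C^2\leq k-1$. Since $C^2>\frac12(k+1)^2$, this forces $y\leq k$.

Let $F$ be a moving irreducible component of a general member of $|N|$. Then $Z\cdot F\neq0$, as otherwise $\cO_Z(F)$ would be trivial. If $Z\cdot F=1$, then $p_a(F)\geq1$, so $a\geq3$ and \eqref{eq4.2} gives $C\cdot F\geq3k-5\mu>k$. So $Z\cdot F\geq2$, and \eqref{eq4.2} gives $C\cdot F\geq k$, with equality only if $F=\ell-e_i$ for some $i$. As $C$ is ample, we must have $N=\ell-e_i$ and $N\cdot(C-N)=k>d_1$, a contradiction.

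\emph{The quadratic series.} Let $z$ be the equation of the cubic, in coordinates $x_0,x_1,x_2$. The quartics through $p_1,\dots,p_{10}$ have a basis $zx_0,zx_1,zx_2,f_1,f_2$. They cut out on $C$ a $g^4_d$ with $d=4(k+\mu)-10\mu+t=2k-1$. On $Z$ the six products $x_if_j$ are sections of a line bundle of degree 5. So $l_1f_1+l_2f_2=z\theta$ for some linear forms $l_1,l_2$, not both zero, and a quadratic form $\theta$. Multiplying by $z$ gives the required relation
\[
(zl_1)f_1+(zl_2)f_2=\theta(zx_0,zx_1,zx_2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.1}]
Proposition \ref{prop4.2} gives the necessity in (i) and the lower bound in (ii). By Proposition \ref{prop4.3} and Lemma \ref{lem2.1} that bound is attained, since $g>G(k)$ implies $g>\beta(k)$.

For the existence in (i), Theorem \ref{thm1.2} covers $g\leq\beta(k)$. Let $g>\beta(k)$. If $k\geq7p$, we use Proposition \ref{prop4.3} and Lemma \ref{lem2.1}. Otherwise $g\leq G(k)$, and $k$ is a prime or one of $8,9,10,12,15,25$. For $k\geq23$ we use Proposition \ref{prop4.4} and Lemma \ref{lem2.1}. For the values with $8\leq k\leq19$ we have $G(k)=\lfloor\beta(k)\rfloor$, so there is nothing to prove. For $k=7$ only $g=14$ is left, and here the curves of Clifford dimension 4 serve, as in \cite[Section 4]{ln3}.
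\end{proof}

\begin{rem}\label{rem4.5}
Theorem \ref{thm1.1}(i) remains true with the condition $\gamma_1=k-2$ replaced by $d_1=k$, provided $G(7)$ is replaced by 13. Indeed, all our examples have gonality $k$, except the one with $(g,k)=(14,7)$. By \eqref{eq4.1} and Lemma \ref{lem4.1}(ii), a $k$-gonal counterexample with $\gamma_1\neq k-2$ has $g\leq\beta(k)$, so it gives no new pair. Finally, suppose that a 7-gonal curve of genus 14 has a $g^4_{13}$, say $|L|$. Its image lies on at most one quadric, so $h^0(L^2)\geq14$ and $L^2=K_C$. A general divisor $D$ of a $g^1_7$ then has $h_D(2)\leq6$, so $h_D(1)\leq3$ by \eqref{eq3.8}. Thus $L(-D)$ gives a pencil of degree 6, which is absurd.
\end{rem}

\end{document}
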